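\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}\def\D{{\mathcal D}}\def\F{{\mathcal F}}
\def\H{{\mathcal H}}\def\I{{\mathcal I}}
\def\gA{{\mathfrak A}}\def\gL{{\mathfrak L}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\def\SVir{{\rm SVir}}

\title{Local Spectral Triples for Superconformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
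\maketitle

\begin{abstract}
We prove that every superconformal net contains a strongly dense net of smooth
$^*$-algebras which does not depend on the representation. Each Ramond
representation with trace class heat kernel makes it a net of $\theta$-summable
spectral triples. For the super-Virasoro algebra with $c\geq 3/2$ we show that
all unitary positive energy representations, Neveu-Schwarz and Ramond, are
locally equivalent, so that the Neveu-Schwarz nets carry a JLO cocycle of index
one. For $N=2$ nets we construct projections, localised in an arbitrary
interval, whose index pairing is the Witten index of the representation twisted
by spectral flow. In the minimal models they separate all Ramond sectors.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper studies the local part of the noncommutative geometry of
superconformal field theory. We ask when the observables of a single interval
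form a spectral triple, and how much that triple knows about the representation
in which it is formed.

We begin with the background. A graded spectral triple is a graded algebra of
operators together with an odd selfadjoint operator $Q$ whose graded commutators
with the algebra are bounded \cite{C}. When $e^{-tQ^2}$ is of trace class for
all $t>0$, the formula of Jaffe, Lesniewski and Osterwalder \cite{JLO} gives an
entire cyclic cocycle, which pairs with $K$-theory through a Fredholm index.
Longo \cite{L} proposed that superselection sectors should play the role of
elliptic operators in an index theorem for quantum field theory. For a
superconformal net \cite{CKL} the candidate for $Q$ is the zero mode $G_0$ of
the Fermi stress-energy tensor in a Ramond representation. The analytic problem
is to find enough local observables having a bounded graded commutator with it.

Carpi, Hillier, Kawahigashi and Longo \cite{CHKL} solved this problem for the
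nets generated by the super-Virasoro fields. Building on the free field analysis
of Buchholz and Grundling \cite{BG}, they differentiate resolvents of the
generating fields. In each Ramond representation they obtain a net of spectral
triples which is dense in the local von Neumann algebras, and in each
Neveu-Schwarz representation a generalised version without Dirac operator.
Further models were treated in \cite{CHKLX,CHL,Hi}. These arguments use explicit
generators, and as far as we know density has been established only model by
model.

Two other questions remained. It is expected in \cite[Sect.~5]{CHKL}, but not
proved, that Neveu-Schwarz and Ramond representations with the same central
charge are locally normal with respect to each other, and the existence of a
cyclic cocycle in the Neveu-Schwarz case is left open. Local normality is known
for $c<3/2$ \cite{CKL}. Recent general results on vertex operator algebras
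concern the vacuum sector \cite{HT} or strongly rational theories \cite{O},
whereas the models with $c\geq3/2$ are not rational. The second question is
whether the cocycles distinguish sectors. This is achieved in \cite{CHKLX} and
\cite{CHL} by passing to global algebras, and in \cite{CHL} the local algebras
are found to be insufficient for the family of cocycles considered there.

We now describe our results. Sections \ref{S:prel} and \ref{S:nets} contain two
estimates and the definitions. In Section \ref{S:dense} we extend the main
theorem of \cite{CHKL} to \emph{every} superconformal net (Theorem
\ref{T:dense}). No generating fields are needed, because any local observable
becomes differentiable once it is multiplied on both sides by a resolvent of the
local energy.

In Section \ref{S:svir} we prove the expected local equivalence for all
$c\geq 3/2$ and all lowest weights (Theorem \ref{T:equiv}). The nets of smooth
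algebras constructed in \cite{CHKL} for the various representations are
therefore one and the same, and the Neveu-Schwarz ones carry a nontrivial
cocycle. We follow the free field method of Buchholz and Schulz-Mirbach
\cite{BSM} and Weiner's idea \cite{W} of analytic continuation in the lowest
weight, both developed for the Virasoro algebra. Weiner's argument uses that
expectation values of exponentials are multiplicative under tensor products.
This fails for odd fields, and we use a power series estimate instead.

In Section \ref{S:index} we prove a local index theorem for $N=2$ nets (Theorem
\ref{T:index}). For each interval and each integer $n$ there is a differentiable
$2\times2$ projection over the algebra of that interval whose pairing with any
$\theta$-summable Ramond representation is the Witten index of its $n$-th
spectral flow. It follows that for the minimal models the separation of sectors
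in \cite[Theorem 8.7]{CHKLX} already takes place in an arbitrarily small
interval.

\section{Preliminaries on superderivations and smeared fields}\label{S:prel}

Scalar products are antilinear in the first variable. Let $\H$ be a Hilbert
space with grading unitary $\Gamma$, put $\gamma=\Ad\Gamma$, and let $T$ be an
odd selfadjoint operator. For $a\in B(\H)$ consider the form
\[
[T,a](\eta,\xi)=(T\eta,a\xi)-(\eta,\gamma(a)T\xi),\qquad \xi,\eta\in D(T).
\]
We write $a\in D(\delta_T)$ if this form is bounded, which can be tested on a
core, and we denote the corresponding operator by $\delta_T(a)$. By
\cite[Sect.~2]{CHKL}, $\delta_T$ is a weakly closed superderivation with
$\delta_T\gamma=-\gamma\delta_T$, and $D(\delta_T)$ is a Banach $^*$-algebra for
the norm $\|a\|+\|\delta_T(a)\|$, stable under holomorphic functional calculus.

With $r=(T+i)^{-1}$, the equation $\delta_T(a)=b$ is equivalent to
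\begin{equation}\label{intrinsic}
(Tr)ar-r\gamma(a)(Tr)=rbr .
\end{equation}
Suppose that $a$ belongs to a $\gamma$-invariant von Neumann algebra $M$ with
which $T$ is affiliated. Then \eqref{intrinsic} shows that $b$ commutes with
$M'$, so $b\in M$. It also shows that the equation is preserved by normal graded
isomorphisms of $M$.

The super-Virasoro algebra with central charge $c$ has the relations
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{c}{12}(m^3-m)\delta_{m+n,0},\qquad
[L_m,G_r]=(\tfrac m2-r)G_{m+r},\\
G_rG_s+G_sG_r=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0},
\end{gather*}
with $r,s\in\ZZ$ in the Ramond case and $r,s\in\ZZ+\frac12$ in the Neveu-Schwarz
case. Representations are unitary, and $L_0$ is diagonalisable with nonnegative
eigenvalues of arbitrary multiplicity. They are graded unless we say otherwise.

Test functions are smooth functions on $\RR$. They are $2\pi$-periodic, except
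that those for a Neveu-Schwarz field $G$ are antiperiodic. We put
$\hat f_r=\int_{-\pi}^{\pi}f(\theta)e^{-ir\theta}\frac{d\theta}{2\pi}$,
$L(f)=\sum\hat f_nL_n$ and $G(f)=\sum\hat f_rG_r$. Let $\I_0$ be the set of open
intervals with closure in $(-\pi,\pi)$. For $I\in\I_0$, a real function in
$C_c^\infty(I)$ extends to a test function of either kind; elements of
$C_c^\infty(I)$ will always be real.

We use the following facts, see \cite[Sects.~4, 5]{CHKL}. One has
\begin{equation}\label{ebound}
\|G_r\xi\|\leq(2+\tfrac c3r^2)^{1/2}\|(1+L_0)^{1/2}\xi\| .
\end{equation}
The smeared fields preserve $\D=C^\infty(L_0)$. For real test functions they are
essentially selfadjoint on every core for $L_0$, and we keep the same symbols
for the closures. The unitaries $e^{itL(f)}$ restrict to a strongly continuous
group on each space $D(L_0^k)$ \cite[Prop.~2.1, Cor.~2.3]{Tol}. Finally, on $\D$,
\begin{equation}\label{CR}
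\begin{gathered}
[L(f),G(g)]=iG(fg')-\tfrac i2G(f'g),\\
G(f)^2=L(f^2)+\kappa(f),\qquad
\kappa(f)=\tfrac{c}{12\pi}\int_{-\pi}^\pi(|f'|^2-\tfrac14|f|^2),
\end{gathered}
\end{equation}
for real $f,g$. The second relation then holds between selfadjoint operators.

Fix $\chi\in C_c^\infty(I)$ and put
\[
K=G(\chi)^2,\qquad R_m=(K+m)^{-1},\quad m\geq1 .
\]
The next two lemmas are versions of estimates in \cite[Sect.~4]{CHKL}. The proof
given there uses the energy inequality of \cite{FH}, which we replace by a sum
of squares.

\begin{lemma}\label{L:dom}
Let $u$ be a bounded real smooth function. Then $G(u\chi)R_m^{1/2}\in B(\H)$ and
\[
\limsup_{m\to\infty}\|G(u\chi)R_m^{1/2}\|\leq\sup|u| .
\]
\end{lemma}
\begin{proof}
For $M>\sup|u|$ the function $\rho=\chi(M^2-u^2)^{1/2}$ is smooth. By
\eqref{CR}, $G(u\chi)^2+G(\rho)^2=M^2K+C$ on $\D$ for a real constant $C$. Hence
$\|G(u\chi)\xi\|^2\leq M^2\|K^{1/2}\xi\|^2+|C|\,\|\xi\|^2$ on $\D$, which is a
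core for $K^{1/2}$. Thus $D(K^{1/2})\subset D(G(u\chi))$ and
$\|G(u\chi)R_m^{1/2}\|^2\leq M^2+|C|/m$.
\end{proof}

\begin{lemma}\label{L:res}
Let $T=G(\phi)$, where $\phi$ is real and equals $1$ on $\supp\chi$, and put
$X=iG(\chi'\chi)$. Then $R_m\in D(\delta_T)$ and $\delta_T(R_m)=-R_mXR_m$.
\end{lemma}
\begin{proof}
By \eqref{CR}, $TK-KT=X$ on $\D$. For $\xi,\eta\in\D$ we differentiate
$s\mapsto(e^{-i(t-s)K}\eta,Te^{isK}\xi)$ and obtain
\[
[T,e^{itK}](\eta,\xi)=i\int_0^t(\eta,e^{i(t-s)K}Xe^{isK}\xi)\,ds .
\]
By Lemma \ref{L:dom} the integrand is bounded uniformly in $s$ and $t$. For
$\im z<0$ we have $R(z)=(K-z)^{-1}=-i\int_0^\infty e^{it(K-z)}dt$, and a Laplace
transform gives $[T,R(z)](\eta,\xi)=-(\eta,R(z)XR(z)\xi)$. The operator $XR(z)$
is bounded and norm continuous in $z\notin[0,\infty)$, so we may let $z\to-m$.
\end{proof}

\section{Spectral triples for superconformal nets}\label{S:nets}

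In this section we fix the terminology and attach a superderivation to each
interval.

A \emph{graded spectral triple} $(\gA,\H,Q)$ consists of an odd selfadjoint
operator $Q$ and a $\gamma$-invariant unital $^*$-algebra
$\gA\subset D(\delta_Q)$. It is \emph{$\theta$-summable} if $e^{-tQ^2}$ is of
trace class for all $t>0$, and it is a \emph{quantum algebra} if in addition
$\delta_Q(\gA)\subset\gA$. In a \emph{generalised quantum algebra}
\cite[Sect.~3]{CHKL} one is given, instead of $Q$, a $\sigma$-weakly closable
odd antisymmetric superderivation $\delta$ of $\gA$ with
$\delta^2=[H,\cdot\,]$, where $H\geq0$ is even and $e^{-tH}$ is of trace class
for all $t>0$.

\begin{definition}\label{D:net}
A \emph{superconformal net} is a graded-local conformal net $\A$ whose Virasoro
algebra extends to a representation of the Neveu-Schwarz algebra such that
$G(f)$ is affiliated with $\A(I)$ for $f\in C_c^\infty(I)$. We put
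$\sigma_t=\Ad e^{itL_0}$.

A \emph{Ramond} (resp.\ \emph{Neveu-Schwarz}) \emph{representation} $\pi$ of
$\A$ consists of a representation of the Ramond (resp.\ Neveu-Schwarz) algebra
on a graded Hilbert space $\H_\pi\neq0$ and of normal graded representations
$\pi_I$ of $\A(I)$ on $\H_\pi$, $I\in\I_0$, compatible with inclusions. We
require $\pi_I(e^{iG(f)})=e^{iG^\pi(f)}$ and $\pi_I(e^{iL(f)})=e^{iL^\pi(f)}$
for $f\in C_c^\infty(I)$, and
$\pi_{I+t}\circ\sigma_t=\Ad e^{itL_0^\pi}\circ\pi_I$ when $I,I+t\in\I_0$.
We call $\pi$ \emph{$\theta$-summable} if $e^{-tL_0^\pi}$ is of trace class for
all $t>0$. In the Ramond case we put $Q_\pi=G_0^\pi$, so that
$Q_\pi^2=L_0^\pi-c/24$.
\end{definition}

These are the notions of \cite{CKL} and \cite[Sect.~2]{CHL}, expressed through
the fields. Besides graded locality and covariance, we need two standard
properties recalled there. Each $\A(I)$ is a type III factor, so $\pi_I$ is
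injective. Moreover $\A(I)$ is generated by the $\A(I_0)$ with
$\overline{I_0}\subset I$, and is the intersection of the $\A(I_1)$ with
$I_1\supset\overline I$. We work with intervals in $\I_0$, since all others are
rotations of these.

Let $a\in\pi_I(\A(I))$ and let $f$ be a real test function vanishing near
$\overline I$. A rotation moves both $I$ and $\supp f$ into one interval of
$\I_0$, so graded locality gives
\begin{equation}\label{loc}
[G^\pi(f),a]=0,\qquad a\ \text{commutes with}\ L^\pi(f).
\end{equation}
Following \cite[Sect.~5]{CHKL}, we take a real test function $\phi$ equal to $1$
near $\overline I$ and use $G(\phi)$ as a local supercharge. In the vacuum
representation we set
\[
\gL(I)=\A(I)\cap D(\delta_{G(\phi)}),\qquad
\delta_I=\delta_{G(\phi)}|_{\gL(I)} .
\]

\begin{proposition}\label{P:intr}
The pair $(\gL(I),\delta_I)$ does not depend on $\phi$, and
$\delta_I(\gL(I))\subset\A(I)$. Let $\pi$ be a representation and let
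$T=G^\pi(\phi)$, with $\phi$ any real test function equal to $1$ near
$\overline I$. Then
\[
\pi_I(\gL(I))=\pi_I(\A(I))\cap D(\delta_T),\qquad
\delta_T\circ\pi_I=\pi_I\circ\delta_I .
\]
For $b\in\pi_I(\gL(I))$ and $\xi,\eta\in\D$ one has
\begin{equation}\label{square}
[T,\delta_T(b)](\eta,\xi)=(L^\pi_0\eta,b\xi)-(\eta,bL^\pi_0\xi).
\end{equation}
In a Ramond representation one may take $\phi=1$, that is $T=Q_\pi$.
\end{proposition}
\begin{proof}
By \eqref{loc}, in any representation the form $[G^\pi(\phi),a]$ on $\D$ is
independent of $\phi$ for $a\in\pi_I(\A(I))$. So we may take $\phi$ supported in
any $I_1\in\I_0$ containing $\overline I$. The observation after
\eqref{intrinsic} gives $\delta_I(\gL(I))\subset\A(I_1)$ for all such $I_1$,
hence $\delta_I(\gL(I))\subset\A(I)$. Applied to the isomorphism $\pi_{I_1}$, it
gives the two displayed equalities. Since $T\D\subset\D$ and
$\gamma\delta_T=-\delta_T\gamma$, the left side of \eqref{square} equals
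$(T^2\eta,b\xi)-(\eta,bT^2\xi)$. Now $T^2=L^\pi_0-L^\pi(1-\phi^2)+\kappa(\phi)$
on $\D$, and \eqref{loc} applies to $1-\phi^2$.
\end{proof}

We call $\gL(I)$ the \emph{Lipschitz algebra} and
$\gA(I)=\bigcap_nD(\delta_I^n)$ the \emph{smooth algebra} of $I$. Both are
$\gamma$-invariant unital $^*$-algebras increasing with $I$. The $\delta_I$ are
compatible with inclusions, and we write $\delta$ for all of them.

A $\theta$-summable Ramond representation $\pi$ defines a JLO cocycle
$\tau_\pi$ on the even part $\gL(I)_+$ of the Banach algebra $\gL(I)$. By
\cite{GS}, for a projection $p\in M_N(\gL(I)_+)$ one has
\begin{equation}\label{pairing}
\langle\tau_\pi,[p]\rangle=\ind\big(\pi_I(p)\,Q_\pi^{\oplus N}\,\pi_I(p)\big).
\end{equation}
The operator on the right acts on the range of $\pi_I(p)$, and the index of an
odd selfadjoint operator is the even minus the odd dimension of its kernel.

\section{Spectral triples from an arbitrary superconformal net}\label{S:dense}

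We show here that $\gA(I)$ is always dense in $\A(I)$. We work in the vacuum
representation, with intervals $I_0,I\in\I_0$ such that
$\overline{I_0}\subset I$. Choose $\varphi,\chi\in C_c^\infty(I)$ with
$\varphi=1$ near $\overline{I_0}$ and $\chi=1$ on $\supp\varphi$. Let $K$ and
$R_m$ be formed with this $\chi$.

\begin{proposition}\label{P:sand}
The normal completely positive contractions $\Phi_m(a)=m^2R_maR_m$ map all of
$\A(I_0)$ into $\gL(I)$. For $a\in\A(I_0)$ one has $\Phi_m(a)\to a$ strongly as
$m\to\infty$, and $\|\delta(\Phi_m(a))\|\leq Cm^{1/2}\|a\|$ with $C$ independent
of $a$ and $m$.
\end{proposition}
\begin{proof}
The operators $mR_m$ are even positive contractions in $\A(I)$ which tend
strongly to $1$, so only the statements about $\delta$ need a proof. Write
$R=R_m$ and $T=G(\phi)$, with $\phi=1$ near $\overline I$. Let $\xi,\eta\in\D$.
By Lemma \ref{L:res}, $R\xi\in D(T)$ and $RT\xi=TR\xi-\delta(R)\xi$, and the
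same holds for $\eta$. As $\delta(R)^*=-\delta(R)$, we get
\[
[T,RaR](\eta,\xi)=[T,a](R\eta,R\xi)
+\big(\eta,(\delta(R)aR+R\gamma(a)\delta(R))\xi\big).
\]
Since $\varphi=\varphi\chi$, Lemma \ref{L:dom} shows that $B=G(\varphi)R$ is
bounded. Thus $R\xi$ and $R\eta$ lie in $D(T)\cap D(G(\varphi))$. Because $\D$
is a core for $G(\phi-\varphi)$, taking adjoints shows that
$G(\phi-\varphi)$ extends $T-G(\varphi)$ on this intersection. The function
$\phi-\varphi$ vanishes near $\overline{I_0}$, so \eqref{loc} gives
$[T,a](R\eta,R\xi)=[G(\varphi),a](R\eta,R\xi)$. Therefore $RaR\in\gL(I)$ and
\[
\delta(RaR)=B^*aR-R\gamma(a)B+\delta(R)aR+R\gamma(a)\delta(R).
\]
The estimate follows from $\|R\|\leq m^{-1}$, $\|B\|=O(m^{-1/2})$ and
$\|\delta(R)\|=O(m^{-3/2})$.
\end{proof}

To pass from Lipschitz to smooth elements we average over rotations, as in
\cite{CHKL}.

\begin{lemma}\label{L:smooth}
Let $a\in\gL(I_0)$ and let $g\in C_c^\infty(\RR)$ satisfy
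$\overline{I_0}+\supp g\subset I$. Then $a_g=\int g(t)\sigma_t(a)dt$ belongs to
$\gA(I)$.
\end{lemma}
\begin{proof}
Since $\sigma_t(G(f))=G(f(\cdot-t))$, for $t\in\supp g$ we have
$\sigma_t(a)\in\gL(I)$ and $\delta(\sigma_t(a))=\sigma_t(\delta(a))$. Weak
closedness gives $a_g\in\gL(I)$ and $\delta(a_g)=\delta(a)_g$. For $b=a_g$ the
right side of \eqref{square} is the form of $ia_{g'}$, so
$\delta^2(a_g)=ia_{g'}$. Now iterate.
\end{proof}

We arrive at the main result of this section.

\begin{theorem}\label{T:dense}
Let $\A$ be any superconformal net and let $I\in\I_0$.
\begin{itemize}
\item[$(i)$] $\gA(I)$ is a $\delta$-invariant, strongly dense, unital
$^*$-subalgebra of $\A(I)$.
\item[$(ii)$] For every Ramond representation $\pi$, the algebra
$\pi_I(\A(I))\cap\bigcap_nD(\delta_{Q_\pi}^n)$ equals $\pi_I(\gA(I))$ and is
strongly dense in $\pi_I(\A(I))$. If $\pi$ is $\theta$-summable, then
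$(\pi_I(\gA(I)),\H_\pi,Q_\pi)$, $I\in\I_0$, is a net of quantum algebras.
\item[$(iii)$] For every $\theta$-summable Neveu-Schwarz representation $\pi$,
the strongly dense subalgebras $\pi_I(\gA(I))$ form a net of generalised quantum
algebras with Hamiltonian $L_0^\pi$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\overline{I_0}\subset I$ and choose $I_1$ with $\overline{I_0}\subset I_1$
and $\overline{I_1}\subset I$. Letting $g$ tend to the Dirac measure in Lemma
\ref{L:smooth} gives $\gL(I_1)\subset\gA(I)''$. Proposition \ref{P:sand} gives
$\A(I_0)\subset\gL(I_1)''$. The algebras $\A(I_0)$ generate $\A(I)$, which
proves $(i)$. Statements $(ii)$ and $(iii)$ follow from $(i)$, Proposition
\ref{P:intr} and the normality of $\pi_I$.
\end{proof}

\begin{remark}
Nothing was assumed on generators, rationality or the index of the
super-Virasoro subnet. The theorem applies in particular to every extension of
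a super-Virasoro net, and no locality property of $a$ other than \eqref{loc}
enters the proof of its differentiability in Proposition \ref{P:sand}.
\end{remark}

\section{Spectral triples from the super-Virasoro algebra}\label{S:svir}

Let $c\geq3/2$. In this section representations need not be graded. For a
representation $\lambda$ of the Ramond or Neveu-Schwarz algebra, let
$\A_\lambda(I)$ be generated by $e^{iL^\lambda(f)}$ and $e^{iG^\lambda(f)}$,
$f\in C_c^\infty(I)$. These are the algebras of \cite{CHKL}. The vacuum
representation gives the superconformal net $\SVir_c$ of \cite{CKL}.

The unitaries $e^{iG(f)}$ alone generate $\A_\lambda(I)$. Indeed, if
$\chi\in C_c^\infty(I)$ equals $1$ on $\supp f$, then $f=f_+^2-f_-^2$ with
$f_\pm=(\chi\pm f)/2$. By \eqref{CR} and Trotter's formula, $e^{iL(f)}$ is a
strong limit of products of functions of $G(f_\pm)$, given by the same formula
in every representation.

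Call a normal unital $^*$-homomorphism $\A_\lambda(I)\to\A_\mu(I)$ \emph{field
preserving} if it sends $e^{iG^\lambda(f)}$ to $e^{iG^\mu(f)}$ for all
$f\in C_c^\infty(I)$. It is then onto and also preserves the $e^{iL(f)}$. We
write $\mu\preceq\lambda$ if there is such a map for every $I\in\I_0$. This
relation is transitive, and for fixed $\lambda$ the class of such $\mu$ is
closed under subrepresentations and direct sums.

By unitarity, every representation is a direct sum of irreducible lowest weight
modules. In the Neveu-Schwarz case these are labelled by the lowest weight
$h\geq0$. In the Ramond case the lowest weight vector can be taken to be an
eigenvector of $G_0$, and its real eigenvalue determines the module.

We start with a Reeh-Schlieder argument.

\begin{lemma}\label{L:RS}
Let $\nu$ be an irreducible Neveu-Schwarz representation with lowest weight
vector $\Psi$, and let $I,I_1\in\I_0$ with $\overline I\subset I_1$.
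\begin{itemize}
\item[$(i)$] $\Psi$ is cyclic for $\A_\nu(I_1)$.
\item[$(ii)$] A field preserving map $\Theta:\A_\nu(I_1)\to\A_\mu(I_1)$ with
$\mu\neq0$ is injective on $\A_\nu(I)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $U(s)=e^{isL_0}$. Let $\xi\neq0$ and let $e$ be a projection such that, for
all $n$ and all $b_j\in\A_\nu(I)$,
\begin{equation}\label{RS}
e\,U(s_0)b_1U(s_1)\cdots b_nU(s_n)\xi=0
\end{equation}
whenever the $s_j$ are small enough. We claim that $e=0$. Since $L_0\geq0$,
analytic continuation in one variable at a time gives \eqref{RS} for all real
$s_j$. The projection onto the closed span of the vectors on which $e$ acts in
\eqref{RS} commutes with $L_0$ and with $G(f)$, $f\in C_c^\infty(I)$.
Decomposing by energy, it commutes with every $G_r$, hence with every $L_n$.
So it equals $1$, and $e=0$.

For $(i)$ take $\xi=\Psi$ and let $e$ project onto $(\A_\nu(I_1)\Psi)^\perp$.
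For $(ii)$ write $\ker\Theta=(1-e)\A_\nu(I_1)$ with $e\neq0$ central. Suppose
$0\neq a\in\A_\nu(I)\cap\ker\Theta$. On $\A_\nu(I)$ the map $\Theta$ intertwines
small rotations, as one sees on the generators. Hence $e\,b\,U(t)a=0$ for
$b\in\A_\nu(I_1)$ and small $t$. This is \eqref{RS} for any nonzero $\xi$ in the
range of $a$, a contradiction.
\end{proof}

The next lemma lets us pass from correlation functions to exponentials. Put
\[
\|f\|_*=\sum_{r\in\ZZ+1/2}(1+|r|)\,e^{|r|^{2/3}}|\hat f_r| .
\]
The functions with $\|f\|_*<\infty$ are dense in $C_c^\infty(I)$, as one sees by
convolving with compactly supported mollifiers of Gevrey order $5/4$.

\begin{lemma}\label{L:Gev}
Let $V_d$, $d\in\frac12\ZZ$, be Hilbert spaces with $V_d=0$ for $d<0$, and let
$\Psi\in V_0$ be a unit vector. Let $G_r:V_d\to V_{d-r}$ have norm at most
$C(1+|r|)(1+d)^{1/2}$. Then
\[
\sum_{r_1,\dots,r_N}\prod_j|(\hat f_j)_{r_j}|\;\|G_{r_1}\cdots G_{r_N}\Psi\|
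\leq e\,C^NN^{3N/4}\prod_j\|f_j\|_* .
\]
\end{lemma}
\begin{proof}
With $y=1+\sum_j|r_j|$ we have
$\|G_{r_1}\cdots G_{r_N}\Psi\|\leq C^Ny^{N/2}\prod_j(1+|r_j|)$. Now use
$y^{N/2}\leq N^{3N/4}e^{y^{2/3}}$ and $y^{2/3}\leq1+\sum_j|r_j|^{2/3}$.
\end{proof}

By \eqref{ebound} the lemma applies to a lowest weight vector $\Psi$ in any
Neveu-Schwarz representation. If all $\|f_j\|_*$ are finite, then each vector
$G(f_j)^{k_j}\cdots G(f_n)^{k_n}\Psi$ is an entire vector for $G(f_{j-1})$.
Expanding the exponentials from right to left gives
\begin{equation}\label{series}
(\Psi,e^{iG(f_1)}\cdots e^{iG(f_n)}\Psi)=
\sum_{k_1,\dots,k_n\geq0}\frac{i^{k_1+\dots+k_n}}{k_1!\cdots k_n!}
(\Psi,G(f_1)^{k_1}\cdots G(f_n)^{k_n}\Psi).
\end{equation}
The series converges absolutely, because $\sum_NA^NN^{3N/4}/N!<\infty$ for all
$A>0$.

We now recall the Fock modules, see \cite{IK}. Write $c=\frac32+12\beta^2$ with
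$\beta\geq0$. Let $J_n$, $n\neq0$, with $[J_m,J_n]=m\delta_{m+n,0}$, act on the
Bose Fock space $\H_B$, and put $J_0=0$. Let $\psi_r$, with
$\psi_r\psi_s+\psi_s\psi_r=\delta_{r+s,0}$, act on the Neveu-Schwarz or on the
graded Ramond Fermi Fock space $\H_F$. For $\alpha\in\CC$ the operators
\[
G_r^\alpha=\sum_{n\neq0}J_n\otimes\psi_{r-n}+(\alpha+2i\beta r)\,1\otimes\psi_r
\]
generate a super-Virasoro algebra with central charge $c$, and
$L_n^\alpha=L_n^0+\alpha J_n$ for $n\neq0$. For real $\alpha$ this is a unitary
representation, denoted by $\F_\alpha$ in the Neveu-Schwarz case and by
$\F_\alpha^R$ in the Ramond case. In the Neveu-Schwarz case the Fock vacuum
$\Omega$ is a lowest weight vector of weight $(\alpha^2+\beta^2)/2$, for every
complex $\alpha$. In $\F^R_\alpha$ the ground states are lowest weight vectors
on which $G_0=\alpha\psi_0$ has the eigenvalues $\pm\alpha/\sqrt2$. So every
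irreducible Ramond representation is contained in some $\F_\alpha^R$.

Given $I\in\I_0$, take a real periodic $g$ with $g'=1$ on $I$. The Weyl
relations give
\begin{equation}\label{weyl}
G^\alpha(f)=G^0(f)+\alpha\psi(f)=e^{i\alpha J(g)}G^0(f)e^{-i\alpha J(g)},
\qquad f\in C_c^\infty(I),\ \alpha\in\RR .
\end{equation}
Thus $\F_\alpha\preceq\F_{\alpha'}$ for all real $\alpha,\alpha'$.

Moreover, some $\F_\alpha$ is irreducible. Indeed, as $\alpha\to\infty$ the
operators $\alpha^{-1}L^\alpha_{-n}$ and $\alpha^{-1}G^\alpha_{-r}$ tend to
$J_{-n}$ and $\psi_{-r}$ on each energy level. The determinant of the ordered
monomials in $L^\alpha_{-n},G^\alpha_{-r}$ applied to $\Omega$, with respect to
the Fock basis of a given level, is therefore a nonzero polynomial in $\alpha$.
So $\Omega$ generates $\F_\alpha$ for all but countably many $\alpha$, and a
unitary lowest weight module is irreducible.

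\begin{proposition}\label{P:NS}
Every irreducible Neveu-Schwarz representation $\mu$ satisfies $\mu\preceq\F_0$.
\end{proposition}
\begin{proof}
Let $\Psi$ be the normalised lowest weight vector of $\mu$, of weight $h$. Fix
$f_1,\dots,f_n\in C_c^\infty(I)$ with $\|f_j\|_*<\infty$. Let $P(\alpha)$ be the
right side of \eqref{series}, formed with $G^\alpha$ and $\Omega$. Each term is
a polynomial in $\alpha$. Since $G_r^\alpha=G_r^0+\alpha\psi_r$ and
$\|\psi_r\|\leq1$, Lemma \ref{L:Gev} applies locally uniformly in
$\alpha\in\CC$. Hence $P$ is entire.

The vacuum is an entire vector for $J(g)$. Put
$\zeta_\alpha=e^{-i\alpha J(g)}\Omega$. By \eqref{series} and \eqref{weyl},
\[
P(\alpha)=(\zeta_{\bar\alpha},e^{iG^0(f_1)}\cdots e^{iG^0(f_n)}\zeta_\alpha)
\]
for real $\alpha$. Both sides are entire, so this holds for all $\alpha\in\CC$.

Now choose $\alpha$, real or imaginary, with $\alpha^2+\beta^2=2h$. The
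commutation relations and the lowest weight property determine
$(\Omega,G^\alpha_{r_1}\cdots G^\alpha_{r_N}\Omega)$ as a function of $c$ and
$h$, without any use of unitarity. It therefore equals
$(\Psi,G^\mu_{r_1}\cdots G^\mu_{r_N}\Psi)$, and \eqref{series} yields
\begin{equation}\label{state}
(\Psi,e^{iG^\mu(f_1)}\cdots e^{iG^\mu(f_n)}\Psi)=
(\zeta_{\bar\alpha},e^{iG^0(f_1)}\cdots e^{iG^0(f_n)}\zeta_\alpha).
\end{equation}
By \eqref{ebound}, $f\mapsto e^{iG(f)}$ is strongly continuous, so \eqref{state}
extends to all $f_j\in C_c^\infty(I)$. It shows that the normal functional
$(\zeta_{\bar\alpha},\cdot\,\zeta_\alpha)$ is positive on the $^*$-algebra
generated by the $e^{iG^0(f)}$. By Kaplansky's theorem it is a normal state of
$\A_{\F_0}(I)$. By \eqref{state} and Lemma \ref{L:RS}$(i)$, its GNS
representation is the required field preserving map.
\end{proof}

\begin{proposition}\label{P:R}
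$\F_\alpha^R\preceq\F_\alpha$ for every real $\alpha$.
\end{proposition}
\begin{proof}
The Neveu-Schwarz and Ramond representations of the free Fermi field are locally
equivalent: for $I\in\I_0$ there is a unitary $W$ between the two spaces $\H_F$
which intertwines $\psi(g)$ for all $g$ supported in $I$ \cite{Bo}. (The two
covariances differ on $I$ by a smooth kernel, so Araki's criterion \cite{Ar}
gives quasi-equivalence, and the local algebra is a type III factor.) For
$f\in C_c^\infty(I)$ consider in both cases
\[
G_{(N)}=\sum_{0<|n|\leq N}J_n\otimes\psi(e^{-in\theta}f)
+1\otimes\psi(\alpha f+2\beta f').
\]
The operators $\psi(\cdot)$ are bounded. By Nelson's analytic vector theorem,
$G_{(N)}$ is essentially selfadjoint on the algebraic tensor product of the
finite energy vectors of $\H_B$ with $\H_F$. Hence $1\otimes W$ intertwines the
two closures.

Let $\xi$ be a finite energy vector. In the double series
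$\sum_{n,s}\hat f_{n+s}(J_n\otimes\psi_s)\xi$ only indices $n,s$ below a fixed
bound contribute, so it converges absolutely by the rapid decay of $\hat f$.
Thus $G_{(N)}\xi\to G^\alpha(f)\xi$. Such vectors form a core for $G^\alpha(f)$,
so the convergence holds in the strong resolvent sense. Therefore $1\otimes W$
intertwines the two operators $G^\alpha(f)$.
\end{proof}

Putting these propositions together, we obtain the following.

\begin{theorem}\label{T:equiv}
Let $\lambda$ and $\mu$ be nonzero unitary positive energy representations with
the same central charge $c\geq3/2$, each of either the Neveu-Schwarz or the
Ramond algebra. For every $I\in\I_0$ there is a unique normal isomorphism
$\A_\lambda(I)\to\A_\mu(I)$ such that
\[
e^{iL^\lambda(f)}\mapsto e^{iL^\mu(f)},\qquad
e^{iG^\lambda(f)}\mapsto e^{iG^\mu(f)},\qquad f\in C_c^\infty(I).
\]
In particular every graded $\lambda$ is a representation of the net $\SVir_c$.
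For graded $\lambda$ and $\mu$ the isomorphism identifies the superderivations,
the Lipschitz algebras and the smooth algebras.
\end{theorem}
\begin{proof}
Let $\nu$ be an irreducible $\F_\alpha$. Propositions \ref{P:NS} and \ref{P:R},
together with \eqref{weyl}, give $\mu\preceq\nu$ for every irreducible $\mu$,
and hence for every $\mu$. By Lemma \ref{L:RS}$(ii)$, applied with a larger
interval $I_1$, the map $\A_\nu(I)\to\A_\mu(I)$ is an isomorphism. The same
holds for $\lambda$, and we compose. Uniqueness, and compatibility with
inclusions, rotations and gradings, are seen on the generators. The last
statement is then Proposition \ref{P:intr}.
\end{proof}

\begin{corollary}
Let $\lambda$ be a graded Neveu-Schwarz representation with $c\geq3/2$. The even
parts of its local Lipschitz algebras, and so of its smooth algebras, carry
canonical entire cyclic cocycles. These are compatible with inclusions and have
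pairing $1$ with the unit. In particular they are not coboundaries.
\end{corollary}
\begin{proof}
The irreducible Ramond representation with lowest weight $c/24$ is graded and
$\theta$-summable, and its supercharge has index $1$ \cite[Sect.~4]{CHKL}. Pull
back its JLO cocycle by Theorem \ref{T:equiv} and use \eqref{pairing}.
\end{proof}

\begin{remark}
Together with the case $c<3/2$ treated in \cite{CKL}, Theorem \ref{T:equiv}
covers all central charges. The density theorems of \cite{CHKL} are thus the
case $\A=\SVir_c$ of Theorem \ref{T:dense}.
\end{remark}

\section{Local index pairing from the $N=2$ algebra}\label{S:index}

The $N=2$ algebra has even generators $L_n,J_n$ and odd generators $G_r^\pm$,
with $(G_r^+)^*=G^-_{-r}$. From now on $J$ denotes its current. We use the
conventions of \cite[Sect.~3]{CHKLX}, in which $[J_n,G_r^\pm]=\pm G^\pm_{r+n}$,
two odd generators of the same sign anticommute, and
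\[
G_r^+G_s^-+G_s^-G_r^+=2L_{r+s}+(r-s)J_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.
\]
For a complex test function $g$ put $F(g)=(G^+(g)+G^-(\bar g))/\sqrt2$. This is
real linear in $g$ and essentially selfadjoint on $\D$. For real $g$ it is an
$N=1$ field $G(g)$.

An \emph{$N=2$ superconformal net} is a superconformal net whose field $G$
arises in this way, with $J(f)$ and $F(g)$ affiliated with $\A(I)$ when $f$ and
$g$ are supported in $I$. Its Ramond representations are understood to carry a
unitary representation of the $N=2$ Ramond algebra, with $\pi_I$ preserving the
exponentials of these fields too.

Fix such a net and a $\theta$-summable Ramond representation $\pi$, which we
drop from the notation. For real periodic $f$ the unitary $e^{iJ(f)}$ preserves
$\D$, and on $\D$
\begin{align}
F(g)^2&=L(|g|^2)+J(\im\bar gg')+\kappa(g),\label{F2}\\
e^{iJ(f)}F(g)e^{-iJ(f)}&=F(e^{if}g),\label{FW}
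\end{align}
cf.\ \cite[Sects.~3, 4]{CHKLX}. Taking $g=1$ and squaring shows that
$\|L_0^je^{itJ(f)}\xi\|$ grows at most polynomially in $t$ for $\xi\in\D$.

Composing with the spectral flow by $n\in\ZZ$ units gives a Ramond
representation with Fermi field $f\mapsto F(e^{in\theta}f)$. Its supercharge is
\[
Q_{\pi,n}=F(e^{in\theta})=\tfrac1{\sqrt2}(G_n^++G^-_{-n}),\qquad
Q_{\pi,n}^2=L_0+nJ_0+\tfrac c6n^2-\tfrac c{24}.
\]
Positivity of these squares for all $n$ gives $J_0^2\leq\frac{2c}3L_0$. Hence
$Q_{\pi,n}$ has compact resolvent and its space of smooth vectors is $\D$. The
integer $\ind Q_{\pi,n}$ is the Witten index of the flowed representation. We
shall realise it by a local projection.

Fix $n\in\ZZ$ and $I\in\I_0$. Choose $I_0$ with $\overline{I_0}\subset I$, and
$\chi\in C_c^\infty(I)$ with $0\leq\chi\leq1$ and $\chi=1$ on $I_0$. Choose
smooth periodic functions $w,w_1,w_2$ of modulus one and winding number $n$,
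equal to $1$ outside a compact subset of $I_0$, such that $w_1-1$ and $w_2-1$
have \emph{disjoint supports}.

Since $w=e^{if}e^{in\theta}$ with $f$ periodic, \eqref{FW} shows that
$G_w(\,\cdot\,)=F(w\,\cdot\,)$ is the Fermi field of an $N=1$ Ramond
representation with smooth vectors $\D$. It is equivalent to the flowed
representation through an even unitary. Lemmas \ref{L:dom} and \ref{L:res} apply
to it, and we now put
\[
T=G_w(1),\qquad K=G_w(\chi)^2,\qquad R_m=(K+m)^{-1},\qquad X=iG_w(\chi'\chi).
\]
In particular $\ind T=\ind Q_{\pi,n}$.

We first need a local energy bound for the current; see \cite{CTW} for bounds of
this kind. The second half of the proof is the IMS localisation argument from
the theory of Schr\"odinger operators.

\begin{lemma}\label{L:J}
For $s\in C_c^\infty(I_0)$ there is $C$ such that
$\|J(s)\xi\|\leq C\|(K+1)^{1/2}\xi\|$ for all $\xi\in\D$.
\end{lemma}
\begin{proof}
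Put $P=J(s)$ and take a real periodic $f$ with $f'=s$ on $I$. By \eqref{F2},
\[
0\leq F(e^{itf}w\chi)^2=K+tP+q(t),\qquad t\in\RR,
\]
where $q$ is a polynomial of degree at most two. For a unit vector $\zeta\in\D$,
the choices $t=\pm\|(K+1)^{1/2}\zeta\|$ give
$|(\zeta,P\zeta)|\leq C_1\|(K+1)^{1/2}\zeta\|$.

Let $\vartheta\in C_c^\infty(-1,1)$ satisfy $\int\vartheta^2=1$. For $\xi\in\D$
and $y\in\RR$ put
\[
\zeta_y=\vartheta(P-y)\xi
=(2\pi)^{-1/2}\int\hat\vartheta(t)e^{-ity}e^{itP}\xi\,dt\in\D .
\]
The $P$-spectrum of $\zeta_y$ lies in an interval of length $2$, so it is within
distance $2$ of the mean value of $P$ in $\zeta_y$. Hence
$\|P\zeta_y\|\leq(C_1+2)\|(K+1)^{1/2}\zeta_y\|$. Squaring, integrating over $y$
and using Plancherel's theorem, we find
\[
\|P\xi\|^2\leq(C_1+2)^2\int|\hat\vartheta(t)|^2
(\xi,e^{-itP}(K+1)e^{itP}\xi)\,dt .
\]
By \eqref{FW} and \eqref{F2}, $e^{-itP}Ke^{itP}=K-tJ(s')+\tilde q(t)$ with
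$\tilde q$ a polynomial. As $|\hat\vartheta|^2$ is even and has integral one,
the last integral equals $(\xi,K\xi)+C_2\|\xi\|^2$.
\end{proof}

The function $w\bar w_j$ has winding number zero, so $w\bar w_j=e^{if_j}$ with
$f_j\in C_c^\infty(I_0)$. The even unitaries $u_j=e^{-iJ(f_j)}$ belong to
$\A(I)$ and satisfy $Qu_j=u_jF(w\bar w_j)$, where $Q=Q_\pi$. Let $S=Q\oplus Q$.
Define an isometry $v:\H\to\H\oplus\H$ and two maps $\D\to\D\oplus\D$ by
\[
v=\frac1{\sqrt2}\binom{u_1}{u_2},\qquad E_1=Sv-vT,\qquad
E_2=S^2v-vT^2=SE_1+E_1T .
\]

\begin{lemma}\label{L:E}
The maps $E_1$ and $E_2$ extend continuously to $D(K^{1/2})$, and
\[
\limsup_{m\to\infty}\|E_1R_m^{1/2}\|\leq\sqrt2 .
\]
\end{lemma}
\begin{proof}
By \eqref{F2}, the $j$-th component of $\sqrt2E_2$ is $u_j(J(s_j)+c_j)$, with
$s_j=-\im\bar w_jw_j'\in C_c^\infty(I_0)$ and a constant $c_j$. So the claim
about $E_2$ follows from Lemma \ref{L:J}.

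The $j$-th component of $\sqrt2E_1$ is $u_jF(g_j)$, with $g_j=w(\bar w_j-1)$.
The $g_j$ have disjoint supports in $I_0$, so $|g_1|^2+|g_2|^2\leq4$. For $M>2$
put $\rho=\chi(M^2-|g_1|^2-|g_2|^2)^{1/2}$. Then
$|g_1|^2+|g_2|^2+\rho^2=M^2\chi^2$, and \eqref{F2} gives
\[
F(g_1)^2+F(g_2)^2+F(w\rho)^2=M^2K+J(s)+\text{const},
\]
where $s=\sum_j(\im\bar g_jg_j'-|g_j|^2\im\bar ww')\in C_c^\infty(I_0)$. By Lemma
\ref{L:J},
\[
2\|E_1\xi\|^2\leq M^2\|K^{1/2}\xi\|^2+C\|(K+1)^{1/2}\xi\|\,\|\xi\|,
\qquad \xi\in\D .
\]
Thus $2\|E_1R_m^{1/2}\|^2\leq M^2+Cm^{-1/2}$, and $M>2$ was arbitrary.
\end{proof}

The isometry $v$ does not intertwine $T$ and $S$ up to a bounded error. We
correct it by means of a local odd operator whose anticommutator with $T$ is
close to $1$ at high energy. Averaging over two disjoint supports is what keeps
the correction smaller than $1$ in norm. Put
\[
Y=G_w(\chi^2),\qquad A_m=\tfrac12R_m^{1/2}(YR_m^{1/2})^*,\qquad x_m=v+E_1A_m .
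\]

\begin{proposition}\label{P:x}
The operator $x_m$ is a bounded even column with entries in $\A(I)$. It maps
$D(T)$ into $D(S)$, and $Sx_m-x_mT$ is bounded. For large $m$ one has
$\|x_m-v\|<1$.
\end{proposition}
\begin{proof}
We drop the index $m$. We have $E_1A=\frac12(E_1R^{1/2})(YR^{1/2})^*$. Both
factors are bounded, odd, and built from operators affiliated with $\A(I)$,
which proves the first claim. Lemmas \ref{L:dom} and \ref{L:E} give
$\limsup_m\|E_1A\|\leq\frac12\cdot\sqrt2\cdot1<1$, which proves the last.

Let $\xi\in\D$. Then $A\xi=\frac12RY\xi$. By polarising \eqref{CR} we have
$TY+YT=2K+2\kappa_0$ on $\D$, with a constant $\kappa_0$. Lemma \ref{L:res} shows
that $A\xi\in D(T)$ and $TA\xi=\frac12RTY\xi-RXA\xi$. Hence
\begin{equation}\label{homotopy}
\xi-TA\xi-AT\xi=RB\xi,\qquad B=m-\kappa_0+XA ,
\end{equation}
and $B$ is bounded by Lemma \ref{L:dom}. Note that $\zeta=A\xi$ and $T\zeta$
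both lie in $D(K)$.

The formal adjoints $E_j^\dagger:\D\oplus\D\to\D$ satisfy
$E_2^\dagger=E_1^\dagger S+TE_1^\dagger$. For $\eta\in\D\oplus\D$ the identity
$(\eta,E_j\xi')=(E_j^\dagger\eta,\xi')$ extends by continuity to all
$\xi'\in D(K^{1/2})$. Therefore
\[
(S\eta,E_1\zeta)=(E_2^\dagger\eta,\zeta)-(TE_1^\dagger\eta,\zeta)
=(\eta,E_2\zeta-E_1T\zeta).
\]
Combining this with \eqref{homotopy}, we obtain
\begin{align*}
(S\eta,x\xi)-(\eta,xT\xi)
&=\big(\eta,\,E_1\xi+E_2A\xi-E_1TA\xi-E_1AT\xi\big)\\
&=\big(\eta,\,(E_2A+E_1RB)\xi\big).
\end{align*}
The operators $E_2A$ and $E_1RB$ are bounded by Lemma \ref{L:E}. Since $\D$ is a
core for $T$ and for $Q$, the proof is complete.
\end{proof}

We can now prove the index theorem.

\begin{theorem}\label{T:index}
Let $\A$ be an $N=2$ superconformal net, let $I\in\I_0$ and let $n\in\ZZ$. There
is a projection $p_n\in M_2(\gL(I)_+)$ such that
\[
\langle\tau_\pi,[p_n]\rangle=\ind Q_{\pi,n}
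\]
for every $\theta$-summable Ramond representation $\pi$ of $\A$.
\end{theorem}
\begin{proof}
Fix $\pi$, and fix $m$ such that $x=x_m$ satisfies $\|x-v\|<1$. Since $v$ is an
isometry, $x^*x$ is invertible. Viewed as an off-diagonal operator on
$\H\oplus(\H\oplus\H)$, $x$ is an even element of $D(\delta_{T\oplus S})$. Hence
$x^*x\in D(\delta_T)$, and $(x^*x)^{-1/2}\in D(\delta_T)$ by holomorphic
functional calculus. So $V=x(x^*x)^{-1/2}$ is an even isometry in
$D(\delta_{T\oplus S})$, and $p=VV^*$ is a projection in $D(\delta_S)$ with
entries in $\pi_I(\A(I))$. By Proposition \ref{P:intr}, $p=\pi_I(p_n)$ for a
projection $p_n\in M_2(\gL(I)_+)$.

The even unitary $V:\H\to p(\H\oplus\H)$ maps $D(T)$ onto $pD(S)$, and $V^*SV-T$
is bounded and odd. As $T$ has compact resolvent,
\[
\ind(pSp)=\ind(V^*SV)=\ind T=\ind Q_{\pi,n}.
\]
By \eqref{pairing} this is the assertion for $\pi$.

Finally, $v$ and $x$ are given by formulas involving only $J(f_j)$, $F(g_j)$,
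$F(w\chi)$ and $F(w\chi^2)$, all localised in $I$. For another representation
$\pi'$, the normal isomorphism $\pi'_I\circ\pi_I^{-1}$ carries them to the
operators given by the same formulas in $\pi'$, and it preserves $\|x-v\|$. So
the same $m$ and the same $p_n$ serve for $\pi'$.
\end{proof}

We apply this to the $N=2$ super-Virasoro net with $c=3k/(k+2)$, $k\geq1$. We
need the standard description of its irreducible Ramond representations, which
comes from the coset construction; see \cite[Sect.~5]{CHKLX} for the net and
\cite[Sect.~4]{CLRW} for the modules and the spectral flow. They are graded and
$\theta$-summable. Up to a change of sign of the grading, they are labelled by
pairs $(l,j)$ with $0\leq l\leq k$, $j\in\ZZ/2(k+2)\ZZ$ and $l+j$ odd, modulo
$(l,j)\sim(k-l,j+k+2)$. With a suitable sign convention for $j$, spectral flow
by one unit sends $(l,j)$ to $(l,j+2)$. The lowest weight equals $c/24$ exactly
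when $j\equiv\pm(l+1)$, and the lowest weight space is then one-dimensional.

\begin{corollary}\label{C:sep}
Let $\A$ be the $N=2$ super-Virasoro net with $c=3k/(k+2)$ and let $I\in\I_0$ be
arbitrary. An irreducible Ramond representation $\pi$ is determined, up to
equivalence and the sign of the grading, by the integers
$|\langle\tau_\pi,[p_n]\rangle|$, $0\leq n\leq k+1$. In particular inequivalent
Ramond sectors have non-cohomologous JLO cocycles on $\gL(I)_+$. Moreover
$K_0(\gL(I)_+)$ contains $\ZZ^{k+1}$ as a direct summand.
\end{corollary}
\begin{proof}
For $\pi=(l,j)$, Theorem \ref{T:index} shows that
$|\langle\tau_\pi,[p_n]\rangle|$ is the indicator function of
\[
Z(\pi)=\Big\{\frac{l+1-j}2,\ \frac{-l-1-j}2\Big\}\subset\ZZ/(k+2)\ZZ .
\]
This set has two elements, because $1\leq l+1\leq k+1$. An ordered pair
$(n_1,n_2)$ of distinct residues determines a unique label through
$l+1\equiv n_1-n_2$ and $j=l+1-2n_1$. Exchanging $n_1$ and $n_2$ replaces
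$(l,j)$ by $(k-l,j+k+2)$. So $Z$ is a bijection from the Ramond sectors onto the
two-element subsets of $\ZZ/(k+2)\ZZ$. For $1\leq i\leq k+1$ let $\pi_i$ satisfy
$Z(\pi_i)=\{0,i\}$. Then $\langle\tau_{\pi_i},[p_n]\rangle=\pm\delta_{in}$ for
$1\leq n\leq k+1$, which gives the direct summand.
\end{proof}

\begin{remark}
The even part of $\A(I)$ is a type III factor and has $K_0=0$, and the
representations $\pi_I$ of the irreducible Ramond sectors are all unitarily
equivalent. The classes $[p_n]$ therefore come entirely from the differentiable
structure. There is no conflict with the remark on local algebras in \cite{CHL},
where a single Dirac operator is fixed and the representation is composed with
endomorphisms. Here the Dirac operator $Q_\pi$ varies with the sector, while the
superderivation it induces on $\A(I)$ does not.
\end{remark}

\section{Outlook}

The projections of Theorem \ref{T:index} lie in the Lipschitz algebra, and we do
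not know whether they can be chosen in the smooth algebra. Their construction
uses only charge transporters whose commutator with the Hamiltonian is bounded
by the square root of the local energy. It is natural to ask whether every DHR
sector $\rho$ of finite index of a superconformal net defines a local $K$-theory
class whose pairing with $\tau_\pi$ is the Witten index of the fusion of $\pi$
with $\rho$. We have proved a statement of this kind only for the spectral flow.

\end{document}
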